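\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\KFP}{\operatorname{KFP}}
\newcommand{\MP}{\operatorname{MP}}

\title[Nested superposition through particle systems]{The nested superposition principle for the McKean-Vlasov equation through particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of A.~Pinzi: every solution $(M_t)_{t\in[0,T]}\subset\PP(\PP(\R^d))$ of the first order equation on random measures associated with a non-local drift and diffusion is a superposition of solutions to a non-linear Kolmogorov-Fokker-Planck equation, and also of weak solutions to the McKean-Vlasov equation. The law of $N$ samples from the random measure solves a linear equation in $\R^{Nd}$, so it is realized by a system of $N$ particles. As $N\to\infty$, the empirical flow of the system gives the first lifting, and the conditional law of one particle given this flow gives the second. The proof needs no superposition principle in infinite dimensions, no special metric on $\PP(\R^d)$ and no measurable selection.
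\end{abstract}

\maketitle

\section{Introduction}

A superposition principle represents a measure-valued solution of an evolution equation as the family of time marginals of a measure on trajectories. The model result is Ambrosio's theorem for the continuity equation \cite[Theorem 8.2.1]{AGS}. Two of its descendants concern us here:
\begin{itemize}
\item[(A)] the \textit{stochastic superposition principle} \cite{Fig,Tre,BRS}, which lifts a solution of a linear Kolmogorov-Fokker-Planck equation in $\R^n$ to a solution of the martingale problem;
\item[(B)] the \textit{nested superposition principle} \cite{PS,Pin}, which lifts a curve of laws of random measures twice, to a random curve of measures and to a random measure on curves.
\end{itemize}
We show that (B) follows from (A) by a single mean-field limit.

Write $\PP:=\PP(\R^d)$, $C_T(\mathcal X):=C([0,T],\mathcal X)$ and $S:=[0,T]\times\R^d\times\PP$. Throughout, $b:S\to\R^d$ and $a:S\to\operatorname{Sym}_+(\R^{d\times d})$ are Borel maps. For $\phi\in C^2(\R^d)$ set
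\[
L\phi(t,x,\mu):=b(t,x,\mu)\cdot\nabla\phi(x)+\tfrac12\,a(t,x,\mu):\nabla^2\phi(x).
\]
These data define the non-linear Kolmogorov-Fokker-Planck equation
\begin{equation}\label{eq:KFP}
\partial_t\mu_t=L(t,\cdot,\mu_t)^*\mu_t,
\end{equation}
the McKean-Vlasov equation (with $\sigma\sigma^\top=a$)
\begin{equation}\label{eq:MV}
dX_t=b(t,X_t,\operatorname{Law}(X_t))\,dt+\sigma(t,X_t,\operatorname{Law}(X_t))\,dB_t,
\end{equation}
and a linear equation $\partial_tM_t=\mathcal K_t^*M_t$ for curves in $\PP(\PP)$. The three notions of solution are recalled in \S\ref{sub:solutions}. Integrability is measured by
\[
w(t,x,\mu):=\frac{|b(t,x,\mu)|}{1+|x|}+\frac{|a(t,x,\mu)|}{1+|x|^2},\qquad
W(\bmu):=\int_0^T\!\!\int w(t,x,\mu_t)\,d\mu_t(x)\,dt .
\]
For $\gamma\in C_T(\R^d)$, $\bmu\in C_T(\PP)$ and $\lambda\in\PP(C_T(\R^d))$ we put $\e_t(\gamma):=\gamma_t$, $\mathfrak e_t(\bmu):=\mu_t$, $E_t(\lambda):=(\e_t)_\sharp\lambda$ and $E(\lambda):=(E_t(\lambda))_{t\in[0,T]}$. The result to be proved is \cite[Theorem 1.1]{Pin}.

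\begin{theorem}\label{thm:main}
Let $\boldsymbol M=(M_t)_{t\in[0,T]}\in C_T(\PP(\PP))$ satisfy
\begin{equation}\label{eq:main}
\partial_tM_t=\mathcal K_t^*M_t\quad\text{and}\quad\int_0^T\!\!\int_{\PP}\int_{\R^d}w(t,x,\mu)\,d\mu(x)\,dM_t(\mu)\,dt<+\infty .
\end{equation}
Then there are $\Lambda\in\PP(C_T(\PP))$ and $\mathfrak L\in\PP(\PP(C_T(\R^d)))$ with $(\mathfrak e_t)_\sharp\Lambda=(E_t)_\sharp\mathfrak L=M_t$ for every $t\in[0,T]$, such that:
\begin{enumerate}
\item $\Lambda$-a.e.\ $\bmu$ solves \eqref{eq:KFP}, and $\int W\,d\Lambda<+\infty$;
\item $\mathfrak L$-a.e.\ $\lambda$ is a martingale solution of \eqref{eq:MV}, and
\[
\iint\!\int_0^Tw(t,\gamma_t,E_t(\lambda))\,dt\,d\lambda(\gamma)\,d\mathfrak L(\lambda)=\int W\circ E\,d\mathfrak L<+\infty;
\]
\item $E_\sharp\mathfrak L=\Lambda$, and there is a Borel map $G:C_T(\PP)\to\PP(C_T(\R^d))$ with $G_\sharp\Lambda=\mathfrak L$ and $E(G(\bmu))=\bmu$ for $\Lambda$-a.e.\ $\bmu$.
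\end{enumerate}
Conversely:
\begin{enumerate}
\item[(i)] if $\mathfrak L$ satisfies (2), then $E_\sharp\mathfrak L$ satisfies (1);
\item[(ii)] if $\Lambda$ satisfies (1), then $M_t:=(\mathfrak e_t)_\sharp\Lambda$ is a continuous curve satisfying \eqref{eq:main}.
\end{enumerate}
\end{theorem}

The proof in \cite{Pin} builds the two liftings separately. For $\Lambda$, it constructs a complete weighted metric on $\PP$, embeds $\PP$ isometrically in $\R^\infty$, applies the superposition principle in $\R^\infty$ of Ambrosio and Trevisan \cite[Section 7]{AT}, and shows that the resulting curves stay in the image of $\PP$. For $\mathfrak L$, it applies (A) to each curve and makes a measurable selection.

Our starting point is that $\mathcal K$ obeys the Leibniz rule. Testing the equation with products of linear functionals therefore shows that $\int\mu^{\otimes N}dM_t(\mu)$ solves a linear Kolmogorov-Fokker-Planck equation in $\R^{Nd}$ with a \emph{block diagonal} diffusion matrix. By (A), it is the law of $N$ particles whose martingale parts are orthogonal. The measures $\Lambda$ and $G(\bmu)$ are then the marginal and the conditional laws of one limit of these systems. This has three advantages:
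\begin{itemize}
\item the only superposition principle used is (A), which \cite{Pin} also quotes; under our integrability condition, (A) is itself the special case of Theorem \ref{thm:main} with $M_t=\delta_{\mu_t}$ and coefficients independent of $\mu$;
\item the approximations are already curves of probability measures, so there is no embedding to construct or invert;
\item the map $G$ comes from a disintegration, so nothing has to be selected.
\end{itemize}
The price is one tightness estimate, Proposition \ref{prop:tight}.

The closest earlier results, besides \cite{Pin}, are those of Pinzi and Savar\'e \cite{PS} for $a=0$, of Rehmeier \cite{Reh} for the first lifting with unweighted integrability, and of Lacker, Shkolnikov and Zhang \cite{LSZ}, who allow a common noise but assume $L^p$ bounds with $p>1$. All of them obtain the first lifting from a superposition principle in $\R^\infty$.

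The ingredients of our argument are known in other settings. The correspondence between equations on random measures and hierarchies for the measures $\int\mu^{\otimes N}dM_t(\mu)$ goes back to Spohn \cite{Spo}; see also \cite{GMR,ALR}. Replacing coefficients by conditional expectations is the idea of \cite{Gyo}. In \cite[Section 7]{AT} it is combined, as here, with finite-dimensional superposition and a passage to the limit. The use of orthogonal martingales is the classical method for propagation of chaos (see \cite{Szn}). The $L^1$ approximation of Borel coefficients is as in \cite{Fig,Tre,BRS}, and the function $\log(1+|x|^2)$ is borrowed from \cite{BRS}. We have not found this combination used to prove (B).

\medskip
\textbf{Outline of the paper.} \textbf{Section \ref{sec:prel}} contains the definitions and the quoted results. In \textbf{Section \ref{sec:particles}} we construct the particle systems and prove their tightness. In \textbf{Section \ref{sec:nested}} we check Claims (i) and (ii), and then pass to the limit to obtain Claims (1)--(3).

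\section{Preliminaries}\label{sec:prel}

\subsection{Spaces of measures and of continuous curves}
Spaces of probability measures carry the narrow topology and spaces of curves the uniform one, so all of them are Polish. We write $\mu(\phi):=\int\phi\,d\mu$, and $(\mathcal F_t)$ denotes the natural filtration of $C_T(\R^d)$. The map $E$ is continuous, because each $\e_t$ is $1$-Lipschitz and hence each $E_t$ is $1$-Lipschitz for the bounded Lipschitz distances. By a monotone class argument, $(y,\nu)\mapsto\int g(y,z)\,d\nu(z)$ is Borel whenever $g\ge0$ is Borel.

We use three classical facts.
\begin{itemize}
\item[(F1)] \textit{Aldous' criterion} \cite[Theorem 1]{Ald}. Let $(Y^n)$ be real continuous adapted processes on $[0,T]$ such that $(Y^n_t)_n$ is tight for every $t$. Suppose that $\EE|Y^n_{\tau'}-Y^n_\tau|\to0$ as $\delta\to0$, uniformly in $n$ and in the stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$. Then the laws of the $Y^n$ are tight in $C_T(\R)$. (For continuous processes this is equivalent to tightness in the Skorokhod space.)
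\item[(F2)] Random probability measures on a Polish space have tight laws if their mean measures are tight \cite[Proposition 2.2 and its proof]{Szn}. Indeed, if the means give mass at most $\varepsilon4^{-k}$ to the complement of a compact set $K_k$, then the compact set $\{\lambda:\lambda(K_k^c)\le2^{-k}\ \forall k\ge1\}$ has probability at least $1-\varepsilon$.
\item[(F3)] \textit{Law of large numbers} \cite[Theorem 11.4.1]{Dud}. If $x_1,x_2,\dots$ are independent with law $\mu$, then $\frac1N\sum_{i\le N}\delta_{x_i}\to\mu$ narrowly, almost surely.
\end{itemize}

\subsection{Notions of solution}\label{sub:solutions}
If $\phi\in C^2_c(\R^d)$ is supported in the ball $B_R$, then
\begin{equation}\label{eq:bound}
|L\phi|\le C_R\|\phi\|_{C^2}\,w .
\end{equation}
A \textit{cylinder function} is a map $F(\mu)=\Psi(\mu(\phi_1),\dots,\mu(\phi_k))$ with $\Psi\in C^1_c(\R^k)$ and $\phi_i\in C_c^2(\R^d)$. For such $F$ we set
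\[
\mathcal K_tF(x,\mu):=\sum_{i=1}^k\partial_i\Psi(\mu(\phi_1),\dots,\mu(\phi_k))\,L\phi_i(t,x,\mu).
\]

\begin{df}\label{def:sol}
The equation in \eqref{eq:main} means that, for all cylinder functions $F$ and all $t$,
\begin{equation}\label{eq:weakM}
M_t(F)-M_0(F)=\int_0^t\!\iint\mathcal K_rF(x,\mu)\,d\mu(x)\,dM_r(\mu)\,dr .
\end{equation}
The set $\KFP$ consists of the solutions of \eqref{eq:KFP} with $W(\bmu)<+\infty$, that is, of the curves $\bmu\in C_T(\PP)$ with $W(\bmu)<+\infty$ such that, for all $\phi\in C_c^2(\R^d)$ and all $t$,
\begin{equation}\label{eq:weakmu}
\mu_t(\phi)-\mu_0(\phi)=\int_0^t\!\int L\phi(r,x,\mu_r)\,d\mu_r(x)\,dr .
\end{equation}
The set $\MP$ consists of the martingale solutions $\lambda\in\PP(C_T(\R^d))$ of \eqref{eq:MV} with $W(E(\lambda))<+\infty$. This means that $\bmu:=E(\lambda)$ satisfies $W(\bmu)<+\infty$ and that, for all $\phi\in C_c^2(\R^d)$,
\[
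Z^\phi_t(\bmu,\gamma):=\phi(\gamma_t)-\phi(\gamma_0)-\int_0^tL\phi(r,\gamma_r,\mu_r)\,dr
\]
is an $(\mathcal F_t)$-martingale under $\lambda$.
\end{df}

These definitions are equivalent to those of \cite{Pin}, which involve a further test function $\xi\in C_c^1(0,T)$. For \eqref{eq:weakM} and \eqref{eq:weakmu} this is because the curves are continuous. For the martingale problem, the process considered in \cite{Pin} equals $\xi(t)Z_t^\phi-\int_0^t\xi'(r)Z_r^\phi\,dr$. It is a martingale if $Z^\phi$ is, and the converse follows by taking $\xi=1$ on compact subintervals of $(0,T)$.

As usual (see \cite{SV} and \cite[\S4.2]{Pin}), countably many tests suffice. Fix a countable $\mathcal D\subset C_c^2(\R^d)$ such that every $\phi\in C_c^2(\R^d)$ is the $C^2$ limit of elements of $\mathcal D$ supported in a common ball. Let $\mathcal T$ be the countable set of quadruples $(\phi,s,t,H)$ with $\phi\in\mathcal D$, rational $s<t$ in $[0,T]$, and $H(\gamma)=\prod_{k=1}^nf_k(\gamma_{s_k})$, where $n\ge0$, $f_k\in\mathcal D$ and $s_k\in[0,s]$ is rational.

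\begin{lemma}\label{lem:count}
Let $\bmu=E(\lambda)$ and $W(\bmu)<+\infty$. Then $\lambda\in\MP$ if and only if
\begin{equation}\label{eq:test}
\int H(\gamma)\,(Z^\phi_t-Z^\phi_s)(\bmu,\gamma)\,d\lambda(\gamma)=0\qquad\text{for all }(\phi,s,t,H)\in\mathcal T .
\end{equation}
Moreover, $\MP$ and $\KFP$ are Borel sets.
\end{lemma}

\begin{proof}
Necessity is clear. For fixed rational $s$, the functions $H$ are closed under products and generate $\mathcal F_s$. So \eqref{eq:test} extends to all bounded $\mathcal F_s$-measurable $H$ by the monotone class theorem. By \eqref{eq:bound}, $Z_t^\phi\in L^1(\lambda)$ is continuous in $t$ and along the approximations of $\phi$ above. Hence \eqref{eq:test} extends to all $\phi\in C_c^2(\R^d)$ and all $s<t$, approximating $s$ from the right.

Thus $\MP$ is defined by countably many Borel conditions. So is $\KFP$, since \eqref{eq:weakmu} need only be checked for $\phi\in\mathcal D$ and rational $t$.
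\end{proof}

\subsection{Superposition principle in \texorpdfstring{$\R^n$}{Rn}}
The following is \cite[Theorem 1.1]{BRS}.

\begin{theorem}\label{thm:BRS}
Let $\beta:[0,T]\times\R^n\to\R^n$ and $\alpha:[0,T]\times\R^n\to\operatorname{Sym}_+(\R^{n\times n})$ be Borel, and let $(\nu_t)\in C_T(\PP(\R^n))$. Assume that, with respect to $d\nu_t(z)\,dt$, the function $|\alpha|+|\beta|$ is integrable on bounded sets and $(|\alpha|+|\beta\cdot z|)/(1+|z|^2)$ is integrable. Put $Af:=\beta\cdot\nabla f+\frac12\alpha:\nabla^2f$ and assume that
\begin{equation}\label{eq:lin}
\nu_t(f)-\nu_0(f)=\int_0^t\!\int Af(r,z)\,d\nu_r(z)\,dr\qquad\text{for all }f\in C_c^\infty(\R^n),\ t\in[0,T].
\end{equation}
Then there is a probability on $C_T(\R^n)$ under which the canonical process $X$ has law $\nu_t$ at every time $t$, and $f(X_t)-f(X_0)-\int_0^tAf(r,X_r)\,dr$ is a martingale for every $f\in C_c^\infty(\R^n)$.
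\end{theorem}

By the usual localization \cite[\S5.4.B]{KS}, $X_t-X_0-\int_0^t\beta(r,X_r)\,dr$ is then a continuous local martingale with covariation matrix $\int_0^t\alpha(r,X_r)\,dr$. In particular, It\^o's formula applies to $X$.

\section{Particle systems}\label{sec:particles}

In this section $\boldsymbol M$ is a continuous curve satisfying \eqref{eq:main}. For $N\ge1$ and $\bx=(x_1,\dots,x_N)\in\R^{Nd}$, define
\[
dm:=d\mu(x)\,dM_t(\mu)\,dt,\qquad dm_N:=d\mu^{\otimes N}(\bx)\,dM_t(\mu)\,dt,\qquad P^N_t:=\int\mu^{\otimes N}dM_t(\mu).
\]
Thus $m$ is a finite measure on $S$, $w\in L^1(m)$, and $t\mapsto P_t^N$ is narrowly continuous. Disintegrate $dm_N=d\kappa_{t,\bx}(\mu)\,dP_t^N(\bx)\,dt$. For a Borel function $g$ on $S$, define the conditional expectation
\[
\Pi_ig(t,\bx):=\int_\PP g(t,x_i,\mu)\,d\kappa_{t,\bx}(\mu),\qquad i=1,\dots,N,
\]
wherever the integral makes sense. The map $(t,\bx,\mu)\mapsto(t,x_i,\mu)$ sends $m_N$ to $m$, so
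\begin{equation}\label{eq:mean}
\int_0^T\!\!\int\Pi_ig\,dP_t^N\,dt=\int g\,dm\qquad\text{for all Borel }g\ge0 .
\end{equation}

Put $q_\phi:=\nabla\phi\cdot a\nabla\phi$, and call $\phi\in C^2(\R^d)$ \textit{admissible} if $v_\phi:=|L\phi|+q_\phi\in L^1(m)$. Every $\phi\in C_c^2(\R^d)$ is admissible, and so is $\phi(x)=\log(1+|x|^2)$. Indeed, in both cases $(1+|x|)|\nabla\phi|$ and $(1+|x|^2)|\nabla^2\phi|$ are bounded, so $v_\phi\le Cw$.

\begin{prop}\label{prop:particles}
For every $N$ there is a continuous adapted process $X=(X^1,\dots,X^N)$ in $\R^{Nd}$ with $\operatorname{Law}(X_t)=P_t^N$ for all $t$, such that for every admissible $\phi$ the processes
\[
\zeta^i_t:=\phi(X^i_t)-\phi(X^i_0)-\int_0^t\Pi_iL\phi(r,X_r)\,dr
\]
are square integrable martingales with covariations
\begin{equation}\label{eq:orth}
[\zeta^i,\zeta^j]_t=\delta_{ij}\int_0^t\Pi_iq_\phi(r,X_r)\,dr .
\end{equation}
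\end{prop}

\begin{proof}
We apply Theorem \ref{thm:BRS} to $\nu_t=P_t^N$ with
\[
\beta:=(\Pi_1b,\dots,\Pi_Nb),\qquad\alpha:=\operatorname{diag}(\Pi_1a,\dots,\Pi_Na),
\]
both set to $0$ on the null set where $\sum_i\Pi_iw=+\infty$. The matrix $\alpha$ is positive semidefinite. Since $|x_i|\le|\bx|$,
\begin{equation}\label{eq:intN}
\frac{|\beta|}{1+|\bx|}+\frac{|\alpha|}{1+|\bx|^2}\le\sum_{i=1}^N\Pi_iw,
\end{equation}
so both integrability assumptions follow from \eqref{eq:mean}.

To check \eqref{eq:lin}, first let $f(\bx)=\prod_i\phi_i(x_i)$ with $\phi_i\in C_c^2(\R^d)$. Then $F(\mu):=\prod_i\mu(\phi_i)=\mu^{\otimes N}(f)$ is a cylinder function, because the numbers $\mu(\phi_i)$ stay in a bounded set. We have $M_t(F)=P_t^N(f)$. By the product rule and Fubini's theorem, for $dM_t\,dt$-a.e.\ $(t,\mu)$,
\[
\int\mathcal K_tF(x,\mu)\,d\mu(x)=\int\sum_{i=1}^N\Big(b(t,x_i,\mu)\cdot\nabla_{x_i}f+\tfrac12a(t,x_i,\mu):\nabla^2_{x_i}f\Big)\,d\mu^{\otimes N}(\bx).
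\]
Inserting this in \eqref{eq:weakM} and integrating in $\mu$ against $\kappa_{t,\bx}$ gives \eqref{eq:lin} for $f$. Every $f\in C_c^\infty(\R^{Nd})$ is a $C^2$ limit of linear combinations of such products supported in a fixed cube: approximate $f$ by polynomials and multiply by a product cutoff. Hence \eqref{eq:lin} holds in general.

Let $X$ be the resulting process. Since $\Pi_i$ averages over $\mu$ only, factors depending on $x_i$ alone can be taken inside it. It\^o's formula therefore shows that the $\zeta^i$ are local martingales satisfying \eqref{eq:orth}. They are square integrable martingales because $\EE[\zeta^i,\zeta^i]_T=\int q_\phi\,dm<+\infty$ by \eqref{eq:mean}.
\end{proof}

We write $X^{N,i}$ when the dependence on $N$ matters.

\begin{prop}\label{prop:tight}
The laws of the processes $X^{N,i}$, $1\le i\le N<\infty$, are tight in $C_T(\R^d)$.
\end{prop}

\begin{proof}
Let $\phi$ be admissible and let $\tau\le\tau'\le(\tau+\delta)\wedge T$ be stopping times. For every $K>0$ we have $\Pi_iv_\phi\le K+\Pi_i\big((v_\phi-K)^+\big)$. So, by \eqref{eq:mean},
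\[
\EE\int_\tau^{\tau'}\Pi_iv_\phi(r,X_r)\,dr\le\omega(\delta):=\inf_{K>0}\Big(K\delta+\int(v_\phi-K)^+dm\Big),
\]
and $\omega(\delta)\to0$ as $\delta\to0$. Proposition \ref{prop:particles} then gives
\[
\EE\,|\phi(X^i_{\tau'})-\phi(X^i_\tau)|\le\omega(\delta)+\omega(\delta)^{1/2}.
\]
Neither this bound nor the law $P^1_t$ of $X^i_t$ depends on $(N,i)$. By (F1), the processes $\phi(X^{N,i})$ are tight in $C_T(\R)$.

Fix $\varepsilon>0$. Taking $\phi=\log(1+|x|^2)$, we find $R$ such that each $X^{N,i}$ stays in $B_R$ with probability at least $1-\varepsilon$. Now take $d$ functions $\phi\in C_c^2(\R^d)$ that agree with the coordinates on $B_R$. We obtain compact sets $K_1,\dots,K_d\subset C_T(\R)$ such that $X^{N,i}\in K_1\times\dots\times K_d$ with probability at least $1-(d+1)\varepsilon$.
\end{proof}

\section{Nested superposition principle}\label{sec:nested}

\subsection{From \texorpdfstring{$\mathfrak L$ to $\Lambda$ to $\boldsymbol M$}{L to Lambda to M}}
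The converse claims are direct computations, as in \cite{Pin}.

\begin{prop}\label{prop:easy}
Claims (i) and (ii) of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
(i) For $\lambda\in\MP$ and $\bmu=E(\lambda)$, the identity $\int Z_t^\phi\,d\lambda=0$ is \eqref{eq:weakmu}. Hence $E(\MP)\subset\KFP$, and $E_\sharp\mathfrak L$ is concentrated on $\KFP$. Also $\int W\,d(E_\sharp\mathfrak L)=\int W\circ E\,d\mathfrak L<+\infty$.

(ii) The curve $\boldsymbol M$ is continuous by dominated convergence, and the integral in \eqref{eq:main} equals $\int W\,d\Lambda$. For $\bmu\in\KFP$ and a cylinder function $F$, \eqref{eq:weakmu} and the chain rule give
\[
F(\mu_t)-F(\mu_0)=\int_0^t\!\int\mathcal K_rF(x,\mu_r)\,d\mu_r(x)\,dr .
\]
Since $|\mathcal K F|\le Cw$, we can integrate against $\Lambda$ and use Fubini's theorem to get \eqref{eq:weakM}.
\end{proof}

\subsection{From \texorpdfstring{$\boldsymbol M$ to $\Lambda$ and $\mathfrak L$}{M to Lambda and L}}

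\begin{theorem}\label{thm:limit}
Let $\boldsymbol M\in C_T(\PP(\PP))$ satisfy \eqref{eq:main}. There are $\Lambda\in\PP(C_T(\PP))$ and a Borel map $G:C_T(\PP)\to\PP(C_T(\R^d))$ such that $(\mathfrak e_t)_\sharp\Lambda=M_t$ for all $t$, and
\[
E(G(\bmu))=\bmu\quad\text{and}\quad G(\bmu)\in\MP\qquad\text{for $\Lambda$-a.e. }\bmu .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}: \textit{construction.} For the system of Proposition \ref{prop:particles}, set
\[
\lambda^N:=\frac1N\sum_{i=1}^N\delta_{X^{i}},\qquad\bmu^N:=E(\lambda^N),\qquad Q_N:=\frac1N\sum_{i=1}^N\operatorname{Law}(\bmu^N,X^{i}).
\]
Thus $Q_N\in\PP(C_T(\PP)\times C_T(\R^d))$ is the joint law of the empirical flow and a particle chosen at random. Its second marginal is the mean of $\lambda^N$, and these means are tight by Proposition \ref{prop:tight}. By (F2) and the continuity of $E$, the first marginals are tight too. So $Q_N\to Q$ along a subsequence. We define $\Lambda$ and $G$ by disintegrating the limit:
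\[
Q(d\bmu,d\gamma)=\Lambda(d\bmu)\,G(\bmu)(d\gamma).
\]

\textbf{Step 2}: \textit{marginals.} Write $\mu^{\bx}:=\frac1N\sum_i\delta_{x_i}$, so that $\mu^N_t=\mu^{X_t}$. For $F\in C_b(\PP)$ and every $t$, (F3) gives
\[
\EE F(\mu^N_t)=\iint F(\mu^{\bx})\,d\mu^{\otimes N}(\bx)\,dM_t(\mu)\longrightarrow M_t(F).
\]
Hence $(\mathfrak e_t)_\sharp\Lambda=M_t$. Next, for $U\in C_b(C_T(\PP))$ and $f\in\mathcal D$, the definition of $Q_N$ gives
\[
\int U(\bmu)\big(f(\gamma_t)-\mu_t(f)\big)\,dQ_N=0,
\]
and this identity passes to $Q$. As $U$ is arbitrary, for $\Lambda$-a.e.\ $\bmu$ we have $\int f(\gamma_t)\,dG(\bmu)=\mu_t(f)$ for all $f\in\mathcal D$ and all rational $t$. By density and continuity, $E(G(\bmu))=\bmu$. Consequently
\begin{equation}\label{eq:occ}
\iint_0^Tg(t,\gamma_t,\mu_t)\,dt\,dQ=\int g\,dm\qquad\text{for all Borel }g\ge0 .
\end{equation}
In particular $\int W\,d\Lambda=\int w\,dm<+\infty$.

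\textbf{Step 3}: \textit{martingale property.} Fix $(\phi,s,t,H)\in\mathcal T$ and $U\in C_b(C_T(\PP))$, and rescale so that $|H|,|U|\le1$. For $g\in L^1(m)$ put
\[
\Theta_g(\bmu,\gamma):=U(\bmu)H(\gamma)\Big(\phi(\gamma_t)-\phi(\gamma_s)-\int_s^tg(r,\gamma_r,\mu_r)\,dr\Big).
\]
We claim that $\int\Theta_{L\phi}\,dQ=0$. Let $g\in C_b(S)$, so that $\Theta_g$ is bounded and continuous. By the definitions of $Q_N$ and $\zeta^i$,
\begin{align*}
\Big|\int\Theta_g\,dQ_N\Big|\le{}&\EE\Big|\frac1N\sum_{i=1}^NH(X^i)(\zeta^i_t-\zeta^i_s)\Big|\\
&+\frac1N\sum_{i=1}^N\EE\int_0^T\big|\Pi_iL\phi(r,X_r)-g(r,X^i_r,\mu^{X_r})\big|\,dr .
\end{align*}
The variables $H(X^i)$ are known at time $s$. By \eqref{eq:orth}, the summands in the first term are therefore orthogonal in $L^2$, and that term is at most $(N^{-1}\int q_\phi\,dm)^{1/2}$. By the definition of $\Pi_i$ and the symmetry of $m_N$, the second term is at most
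\begin{multline*}
\int\big|L\phi(r,x_1,\mu)-g(r,x_1,\mu^{\bx})\big|\,dm_N\\
\le\|L\phi-g\|_{L^1(m)}+\int\big|g(r,x_1,\mu)-g(r,x_1,\mu^{\bx})\big|\,dm_N .
\end{multline*}
The last integral tends to $0$ by (F3) and dominated convergence. Letting $N\to\infty$ gives $|\int\Theta_g\,dQ|\le\|L\phi-g\|_{L^1(m)}$. Together with \eqref{eq:occ}, this yields
\[
\Big|\int\Theta_{L\phi}\,dQ\Big|\le2\|L\phi-g\|_{L^1(m)} .
\]
The claim follows because $C_b(S)$ is dense in $L^1(m)$.

Since $U$ is arbitrary and $\mathcal T$ is countable, \eqref{eq:test} holds with $\lambda=G(\bmu)$ for $\Lambda$-a.e.\ $\bmu$. By Step 2 and Lemma \ref{lem:count}, $G(\bmu)\in\MP$ for $\Lambda$-a.e.\ $\bmu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Lambda$ and $G$ from Theorem \ref{thm:limit} and set $\mathfrak L:=G_\sharp\Lambda$. Since $E\circ G$ is the identity $\Lambda$-a.e., we have $E_\sharp\mathfrak L=\Lambda$. This gives (3), as well as $(E_t)_\sharp\mathfrak L=M_t$. The measure $\mathfrak L$ is concentrated on $\MP$ and $\int W\circ E\,d\mathfrak L=\int w\,dm<+\infty$, which is (2). Proposition \ref{prop:easy} gives (i) and (ii), and (1) follows from (2) and (i).
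\end{proof}

\begin{rem}
Our Borel map $G$ depends on $\boldsymbol M$, as the statement allows. If one prefers a map depending on $(b,a)$ alone, as in \cite[\S4.2]{Pin}, the selection argument used there can be appended. Since $\MP$ is Borel and $E$ is continuous, the Jankov-von Neumann theorem \cite[Theorem 18.1]{Kec} gives a universally measurable right inverse $G_{b,a}$ of $E|_{\MP}$ on the analytic set $E(\MP)$. Extend it by a constant. By Theorem \ref{thm:limit}, $\Lambda(E(\MP))=1$, so the last proof applies unchanged with $G_{b,a}$ in place of $G$.
\end{rem}

\begin{rem}
The liftings also exist under the weaker integrability condition of \cite{BRS}. Assume only that $|a|+|b|$ is $m$-integrable on each set $\{|x|\le R\}$ and that $w_0:=(|a|+|b\cdot x|)/(1+|x|^2)\in L^1(m)$. Replace $w$ everywhere by
\[
w':=w_0+\sum_{R=1}^\infty c_R\,(|a|+|b|)\mathbf 1_{\{|x|\le R\}},
\]
with $c_R>0$ so small that $w'\in L^1(m)$. The form of $w$ was used only in \eqref{eq:bound}, in the bound $v_\phi\le Cw$, and in \eqref{eq:intN}. The first two remain true for $w'$. In place of the third, $\sum_i\Pi_iw'$ dominates $(|\alpha|+|\beta\cdot\bx|)/(1+|\bx|^2)$, and it dominates $c_R(|\alpha|+|\beta|)$ on $B_R$. This is what Theorem \ref{thm:BRS} requires.
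\end{rem}

\end{document}
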